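\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\let\hat\widehat
\let\tilde\widetilde

\title{\Large Convergence of Persistence Landscapes by Brownian Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The persistence landscape turns a persistence diagram into a Lipschitz function, so that diagrams can be averaged. Chazal, Fasy, Lecci, Rinaldo and Wasserman proved a uniform central limit theorem for the average of $n$ landscapes, with rate $(\log n)^{7/8}n^{-1/8}$, and derived bootstrap confidence bands for the mean. We give a short, self-contained proof of these results. Landscapes lie in the Cameron--Martin space of Brownian motion. Once a small Brownian motion is added, the indicator of any event can therefore serve as the test function in Lindeberg's argument. The proof uses no covering numbers, couplings, smooth maxima or exponential inequalities. It gives the rate $n^{-1/8}$, without logarithms and with explicit constants.
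\end{abstract}

\section{Introduction}

Topological Data Analysis describes the shape of a data set by a persistence diagram, which records the scales at which homological features appear and disappear. Repeated experiments, or repeated subsamples of one large data set, produce a random sample of diagrams. \citet{Bubenik} proposed to replace each diagram by a function, its persistence landscape, and to study the mean of these functions.

Uniform inference for this mean was developed by \citet{CFLRW}. Their main result, the Uniform CLT, approximates the distribution of the largest deviation between the average of $n$ landscapes and its mean, with error $O((\log n)^{7/8}n^{-1/8})$. They also show that the coverage of a bootstrap band of constant width falls short of its nominal level by at most this order, and that of an adaptive band by at most $O((\log n)^{1/2}n^{-1/8})$. Two standard routes lead to such results.

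\medskip
{\bf Route 1: Empirical processes.}
The original proof bounds covering numbers. It then quotes two coupling theorems and two anti-concentration inequalities from \citet{CCK14a,CCK14b}, together with Talagrand's inequalities for empirical and for Gaussian processes. \citet{Giessing} later gave approximations for general empirical processes that avoid entropy conditions, by analyzing the Ornstein--Uhlenbeck semigroup on functions of the maximum norm.

\medskip
{\bf Route 2: A fine grid.}
One can restrict the landscapes to a grid and quote a high-dimensional central limit theorem. Up to logarithms, the rate in these theorems has improved from $n^{-1/8}$ \citep{CCK13} to $n^{-1/4}$ \citep{CCKK22} and recently to $n^{-1/2}$ \citep{CCKK26,LM}. Written out in full, the most elementary version of this route is the simplest earlier proof that we know. It needs a bound on the discretization error, a smooth maximum with estimates on three derivatives, a Lindeberg or interpolation argument, and a Gaussian anti-concentration inequality. The bootstrap also needs a Gaussian comparison and a maximal inequality for the entries of the sample covariance matrix. \citet{Bastian} uses a grid and a smooth maximum to justify bands for rough curves.

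\medskip
In this paper we leave the maximum as it is and add a small Brownian motion to the process. Gaussian smoothing is an old device. It underlies the proof of Yurinskii's coupling in \citet[Chapter 10]{Pollard}, and its effect along Cameron--Martin directions was studied by \citet{Gross}; see \citet{BGPR} for the classical work on rates in Banach spaces. The work closest to ours is that of \citet{BRZ}, who mollify a path and then add a Brownian motion, in order to obtain test functions for Stein's method. Our observation is that landscapes need no mollification. They form a bounded subset of the Cameron--Martin space, so the estimates that we need reduce to moment computations in one Hilbert space. This has three consequences:
\begin{enumerate}
\item One Taylor expansion of the one-dimensional normal density gives both the central limit theorem and the bootstrap approximation.
\item One Hilbert--Schmidt norm, bounded by Markov's inequality, controls both the bootstrap covariance and the estimated standard deviation. The two confidence bands then have the same proof.
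\item The formula for a shifted Gaussian measure, on which the smoothing rests, also proves the required anti-concentration inequality in a few lines.
\end{enumerate}

Theorems \ref{th:weak}--\ref{th:adaptive} below carry the same numbers as the theorems of \citet{CFLRW} that they imply. The appendices contain complete proofs.

\section{Diagrams and Landscapes}
\label{sec:landscapes}

Fix $T>0$. A persistence diagram is here a finite multiset of pairs $(b_j,d_j)$ with $0\le b_j\le d_j\le T$. Each pair defines a tent function
\[
\Lambda_j(t)=\max\{0,\min(t-b_j,\,d_j-t)\},\qquad t\in[0,T].
\]
For a fixed $k\ge1$, the $k$th landscape $\lambda(t)$ is the $k$th largest of the numbers $\Lambda_j(t)$, or zero if there are fewer than $k$ pairs. The only property of landscapes that we use is one that they inherit from the tents:
\begin{equation}\label{eq:lip}
\lambda(0)=0,\qquad |\lambda(t)-\lambda(s)|\le|t-s|\quad\text{for all }s,t\in[0,T].
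\end{equation}

Let $H$ be the separable Hilbert space of absolutely continuous functions $h$ on $[0,T]$ with $h(0)=0$ and
\[
\|h\|_H^2=\int_0^T h'(t)^2\,dt<\infty .
\]
This is the Cameron--Martin space of Brownian motion. By \eqref{eq:lip}, every landscape belongs to $H$ and satisfies $\|\lambda\|_H\le\sqrt T$.

\section{Convergence of the Average Landscape}
\label{sec:clt}

Let $\lambda_1,\dots,\lambda_n$ be i.i.d.\ random functions satisfying \eqref{eq:lip}, and let $\overline\lambda_n$ be their average. Write
\[
\mu(t)=\E[\lambda_1(t)],\qquad \sigma^2(t)=\mathrm{Var}(\lambda_1(t)),\qquad
\G_n=\sqrt n\,(\overline\lambda_n-\mu).
\]
Let $\G$ be the centered Gaussian process with the same covariance as $\lambda_1$. A continuous version of $\G$ is constructed in Appendix \ref{app:tools}. The following statement is due to \citet{CFLRSW}, and we recover it along the way.

\begin{theorem}[Weak Convergence]\label{th:weak}
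$\G_n$ converges weakly to $\G$ in $C[0,T]$ with the supremum norm.
\end{theorem}

For the quantitative results we fix a nonempty set $I\subset[0,T]$ on which $\sigma$ is bounded away from zero. Given continuous functions $\ell$ and $u$ on $[0,T]$, we call the set
\[
[\ell,u]=\{x\in C[0,T]:\ \ell(t)\le x(t)\le u(t)\text{ for all }t\in I\}
\]
a \emph{strip}. A strip may be empty.

\begin{theorem}[Uniform CLT]\label{th:clt}
Assume that $\sigma\ge c>0$ on $I$. For every $n\ge1$ and every strip $A$,
\[
\bigl|\Prob(\G_n\in A)-\Prob(\G\in A)\bigr|\le\frac{20\,(T/c)^2}{n^{1/8}}.
\]
In particular, with $W=\sup_{t\in I}|\G(t)|$,
\[
\sup_{z\in\R}\Bigl|\Prob\Bigl(\sup_{t\in I}|\G_n(t)|\le z\Bigr)-\Prob(W\le z)\Bigr|\le\frac{20\,(T/c)^2}{n^{1/8}}.
\]
\end{theorem}

{\bf Remarks:}
The theorem of \citet{CFLRW} follows by taking an interval $I=[t_*,t^*]$. The plan of the proof is as follows. If $B$ is an independent Brownian motion, then $\G_n+\eps B$ and $\G+\eps B$ are within $O(\eps^{-3}n^{-1/2})$ in total variation (Lemma \ref{lem:replace}). Widening a strip by $\eps$ changes its probability under $\G$ by $O(\eps)$ (Lemma \ref{lem:anti}), so removing $\eps B$ costs $O(\eps)$ (Lemma \ref{lem:remove}). The two errors balance at $\eps=n^{-1/8}$.

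\section{The Bootstrap Bands}
\label{sec:boot}

We recall the two bands of \citet{CFLRW}. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ $N(0,1)$ variables independent of the data, and let $\Prob_\xi$ and $\E_\xi$ denote probability and expectation given the data. The multiplier process and the sample variance are
\[
\tilde\G_n(t)=\frac1{\sqrt n}\sum_{i=1}^n\xi_i\bigl(\lambda_i(t)-\overline\lambda_n(t)\bigr),\qquad
\hat\sigma_n^2(t)=\frac1n\sum_{i=1}^n\bigl(\lambda_i(t)-\overline\lambda_n(t)\bigr)^2 .
\]
For $\alpha\in(0,1)$, define the critical values
\begin{align*}
\tilde Z(\alpha)&=\min\Bigl\{z:\ \Prob_\xi\Bigl(\sup_t|\tilde\G_n(t)|\le z\Bigr)\ge1-\alpha\Bigr\},\\
\hat Q(\alpha)&=\min\Bigl\{z:\ \Prob_\xi\Bigl(\sup_t|\tilde\G_n(t)|/\hat\sigma_n(t)\le z\Bigr)\ge1-\alpha\Bigr\}.
\end{align*}
The suprema may run over any fixed set containing $I$, such as $[0,T]$ or $\{t:\sigma(t)>0\}$. We set $0/0=0$. The ratio is then bounded in $t$, because $|\tilde\G_n(t)|\le\hat\sigma_n(t)(\sum_i\xi_i^2)^{1/2}$.

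\begin{theorem}[Uniform Band]\label{th:uniform}
Assume that $\sigma\ge c>0$ on $I$. For every $n\ge1$ and $\alpha\in(0,1)$,
\[
\Prob\Bigl(|\overline\lambda_n(t)-\mu(t)|\le\frac{\tilde Z(\alpha)}{\sqrt n}\ \text{ for all }t\in I\Bigr)\ge1-\alpha-\frac{46\,(T/c)^2}{n^{1/8}}.
\]
The width $2\tilde Z(\alpha)/\sqrt n$ of this band is at most $2T/\sqrt{\alpha n}$ for every sample.
\end{theorem}

\begin{theorem}[Adaptive Band]\label{th:adaptive}
Assume that $\sigma\ge c>0$ on $I$. For every $n\ge1$ and $\alpha\in(0,1)$,
\[
\Prob\Bigl(|\overline\lambda_n(t)-\mu(t)|\le\frac{\hat Q(\alpha)\,\hat\sigma_n(t)}{\sqrt n}\ \text{ for all }t\in I\Bigr)\ge1-\alpha-\frac{46\,(T/c)^2}{n^{1/8}}.
\]
\end{theorem}

\section{Silhouettes}

\citet{CFLRW} also introduced the weighted silhouette
\[
\phi(t)=\frac{\sum_j w_j\Lambda_j(t)}{\sum_j w_j},
\]
where the weights are nonnegative and not all zero, for instance $w_j=(d_j-b_j)^p$. A convex combination of tents satisfies \eqref{eq:lip}, so silhouettes need no separate argument.

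\begin{corollary}
Theorems \ref{th:weak}--\ref{th:adaptive} hold, with the same constants, for i.i.d.\ weighted silhouettes.
\end{corollary}

\section{Discussion}

In the original proof, the Lipschitz property serves to bound a covering number. Here it serves to bound a Hilbert norm. Second moments of independent centered summands add in a Hilbert space, and this takes the place of the maximal and concentration inequalities for sums. The same norm governs the smoothness of Wiener measure under translation, and this takes the place of the smooth maximum.

Our aim has been a simple proof, and the exponent $1/8$ is not the best available. The theorems of \citet{CCKK26} and \citet{LM}, applied on a grid, give faster rates through much longer arguments. Our constants, although explicit, are too large to be informative at practical sample sizes. They do show that the bounds are uniform in $\alpha$ and over all distributions with a given ratio $T/c$.

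\appendix

\section{The Formula of Cameron and Martin}
\label{app:cm}

In all three appendices we take $T=1$. This loses no generality. Replacing $\lambda_i(t)$ by $\lambda_i(Tt)/T$ preserves \eqref{eq:lip}, divides $c$ and $\tilde Z(\alpha)$ by $T$, and leaves $\hat Q(\alpha)$ unchanged.

The following formula goes back to \citet{CM}. We include its proof.

\begin{theorem}[Gaussian Shift]\label{th:shift}
Let $Y$ be a random element of $\R^d$ or of $C[0,1]$, and let $\zeta$ be a real random variable. Assume that $(Y,\zeta)$ is jointly centered Gaussian, and let $h=\E[\zeta Y]$. For every bounded Borel function $f$,
\[
\E f(Y+h)=\E\bigl[f(Y)\,e^{\zeta-\E[\zeta^2]/2}\bigr].
\]
\end{theorem}

\begin{proof}
Each side is the integral of $f$ against a probability measure. If $L$ is a finite linear combination of coordinates, both measures give $e^{L}$ the integral $\exp(L(h)+\E[L(Y)^2]/2)$. They therefore have the same finite-dimensional distributions, and so they are equal.
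\end{proof}

Let $k_t(s)=\min(s,t)$. Then $h(t)=\langle h,k_t\rangle_H$ and $\|k_t\|_H\le1$, so that
\begin{equation}\label{eq:embed}
\|h\|_\infty\le\|h\|_H\qquad\text{for all }h\in H.
\end{equation}
Throughout, $B$ is a standard Brownian motion on $[0,1]$, independent of everything else. We use two textbook facts about it. First, $\Prob(\|B\|_\infty>2)\le\E[B(1)^2]/4=1/4$ by Doob's inequality. Second, the Wiener integrals $B_h=\int_0^1h'\,dB$, for $h\in H$, are linear in $h$ and jointly centered Gaussian, with $\E[B_gB_h]=\langle g,h\rangle_H$ and $B_{k_t}=B(t)$. In particular $\E[B_hB(t)]=h(t)$, so Theorem \ref{th:shift} applies to $B+h$ with $\zeta=B_h$.

\section{Technical Tools}
\label{app:tools}

For $x\in H$, let $x\otimes x$ be the operator $h\mapsto\langle x,h\rangle_H\,x$. Its Hilbert--Schmidt norm is $\|x\otimes x\|_{\HS}=\|x\|_H^2$. For a centered, square integrable random element $X$ of $H$, let $\Sigma_X=\E[X\otimes X]$, and let $S_m(X)$ be the sum of $m$ independent copies of $X$ divided by $\sqrt m$.

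The $\lambda_i$ are Borel random elements of $H$, because the $k_t$ span a dense subspace. Put $X_i=\lambda_i-\mu$ and $\Sigma=\Sigma_{X_1}$. Since $\|\lambda_i\|_H\le1$,
\begin{equation}\label{eq:momX}
\|X_i\|_H\le2,\qquad \E\|X_i\|_H^2\le1,\qquad \E\|X_i\|_H^3\le2,\qquad \E\|X_i\|_H^4\le4 .
\end{equation}
By \eqref{eq:embed}, it follows that $\sigma\le1$, and so $c\le1$. Diagonalize $\Sigma=\sum_js_j\,v_j\otimes v_j$, with $(v_j)$ orthonormal, $s_j\ge0$ and $\sum_js_j\le1$. For i.i.d.\ $N(0,1)$ variables $\zeta_j$, the series $\G=\sum_j\sqrt{s_j}\,\zeta_jv_j$ defines a centered Gaussian element of $H$ with covariance $\Sigma$. We have $\E\|\G\|_H^2\le1$ and $\E\|\G\|_H^4\le3$. By \eqref{eq:embed} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:momG}
\E\|\G\|_\infty\le1,\qquad \E\|\G\|_H^3\le2 .
\end{equation}

The first lemma is the replacement argument of \citet{Lindeberg}. It requires no regularity of the test function.

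\begin{lemma}[Replacement]\label{lem:replace}
Let $X$ and $Y$ be centered random elements of $H$ with finite third moments. For every Borel function $f\colon C[0,1]\to[0,1]$, every $\eps>0$ and every $m\ge1$,
\[
\bigl|\E f(S_m(X)+\eps B)-\E f(S_m(Y)+\eps B)\bigr|
\le\frac{\|\Sigma_X-\Sigma_Y\|_{\HS}}{\eps^2}+\frac{\E\|X\|_H^3+\E\|Y\|_H^3}{2\eps^3\sqrt m}.
\]
\end{lemma}

\begin{proof}
Let $g\colon C[0,1]\to[0,1]$ be Borel, let $h\in H$, and put $s=\|h\|_H$. By Theorem \ref{th:shift},
\[
\E g(B+h)=\E\bigl[g(B)\,e^{B_h-s^2/2}\bigr]=\E g(B)+L(h)+K(h)+R(h),
\]
where $L(h)=\E[g(B)B_h]$ is a bounded linear form, $K(h)=\frac12\E[g(B)(B_h^2-\|h\|_H^2)]$ is a bounded quadratic form, and $R(h)$ is the remainder. Let $\varphi$ be the density of $Z\sim N(0,1)$. Since $B_h$ has the law of $sZ$, Taylor's formula gives
\begin{align*}
|R(h)|&\le\E\bigl|e^{sZ-s^2/2}-1-sZ-\tfrac12s^2(Z^2-1)\bigr|\\
&=\int\bigl|\varphi(z-s)-\varphi(z)+s\varphi'(z)-\tfrac12s^2\varphi''(z)\bigr|\,dz
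\le\frac{s^3}6\int|\varphi'''|\le\frac{s^3}2 .
\end{align*}
In the last step we used $\int|\varphi'''|=\E|Z^3-3Z|\le\sqrt6$.

Now take for $h$ the random elements $U=X/(\eps\sqrt m)$ and $V=Y/(\eps\sqrt m)$. They are centered, so $\E L(U)=\E L(V)=0$. Diagonalize the trace class operator $\Sigma_U-\Sigma_V=\sum_j\theta_j\,e_j\otimes e_j$, with $(e_j)$ orthonormal. The mean of a quadratic form is linear in the covariance, and the $B_{e_j}$ are i.i.d.\ $N(0,1)$. Hence
\[
|\E K(U)-\E K(V)|=\Bigl|\sum_j\theta_jK(e_j)\Bigr|
\le\frac12\,\E\Bigl|\sum_j\theta_j(B_{e_j}^2-1)\Bigr|
\le\Bigl(\sum_j\theta_j^2\Bigr)^{1/2}=\|\Sigma_U-\Sigma_V\|_{\HS}.
\]
Altogether,
\begin{equation}\label{eq:step}
|\E g(B+U)-\E g(B+V)|\le\frac{\|\Sigma_X-\Sigma_Y\|_{\HS}}{\eps^2m}+\frac{\E\|X\|_H^3+\E\|Y\|_H^3}{2\eps^3m^{3/2}}.
\end{equation}
Finally, pass from $S_m(X)$ to $S_m(Y)$ by replacing one summand at a time. Each of the $m$ changes in the expectation is bounded by \eqref{eq:step} with $g(x)=\E f(S'+\eps x)$, where $S'$ is the sum of the other $m-1$ normalized summands.
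\end{proof}

In the next two lemmas we assume that $\sigma\ge c>0$ on $I$. For a strip $A=[\ell,u]$ and $r\in\R$, write $A^r=[\ell-r,u+r]$.

The second lemma is a variant of the inequalities of \citet{Nazarov} and \citet{CCK15}. The idea of moving each face of a polyhedron outward into a region of its own is Nazarov's; see \citet{CCK17}. We translate whole cells, which avoids surface integrals.

\begin{lemma}[Anti-concentration]\label{lem:anti}
For every strip $A$ and every $r>0$, we have $\Prob(\G\in A^r\setminus A)\le2r/c^2$.
\end{lemma}

\begin{proof}
Let $\eta=r/c^2$; we may assume that $\eta\le1$. With $M=\sup_{t\in I}\max\{\G(t)-u(t),\,\ell(t)-\G(t)\}$, the claim reads
\[
\Prob(M>r)\ge\Prob(M>0)-2\eta .
\]
Both probabilities are limits along finite sets increasing to a dense subset of $I$, so we may assume that $I$ is finite. We can then represent the variables $\pm\G(t)$, $t\in I$, as $a_j\cdot Z$, where $Z$ is a standard Gaussian vector in some $\R^d$. Thus $M=\max_j(a_j\cdot Z+b_j)$ for suitable constants $b_j$. Moreover $c\le|a_j|\le1$, and $\E\max_j|a_j\cdot Z|\le1$ by \eqref{eq:momG}.

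Let $D_j$ be the set of $x\in\R^d$ at which $\max_i(a_i\cdot x+b_i)$ is positive and is first attained at $i=j$. On the translate $D_j+\eta a_j$, this maximum exceeds $\eta c^2=r$. The translates are also disjoint. Indeed, suppose that $x+\eta a_i=y+\eta a_j$ with $x\in D_i$ and $y\in D_j$. Since $i$ is a maximizer at $x$ and $j$ is a maximizer at $y$,
\[
0\le(a_i-a_j)\cdot(x-y)=-|x-y|^2/\eta ,
\]
so $x=y$ and $i=j$. Theorem \ref{th:shift} with $\zeta=-\eta\,a_j\cdot Z$ and the bound $e^{-v}\ge1-v$ now give
\begin{align*}
\Prob(M>r)\ge\sum_j\Prob(Z-\eta a_j\in D_j)
&=\sum_j\E\bigl[\mathbf 1_{D_j}(Z)\,e^{-\eta\,a_j\cdot Z-\eta^2|a_j|^2/2}\bigr]\\
&\ge\Prob(M>0)-\eta-\eta^2/2 .\qedhere
\end{align*}
\end{proof}

The third lemma is the classical smoothing argument \citep[Section 11]{BR}, applied to strips.

\begin{lemma}[Removing the Noise]\label{lem:remove}
Let $S$ be a random element of $C[0,1]$, and let $\eps>0$. Assume that $|\Prob(S+\eps B\in A)-\Prob(\G+\eps B\in A)|\le\delta$ for all strips $A$. Then, for all strips $A$,
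\[
|\Prob(S\in A)-\Prob(\G\in A)|\le2\delta+16\eps/c^2 .
\]
\end{lemma}

\begin{proof}
Let $\nu(A)=\Prob(S\in A)-\Prob(\G\in A)$, and let $\rho$ be the supremum of $|\nu(A)|$ over all strips. A translate of a strip is a strip, and the hypothesis says that $|\E\,\nu(A-\eps B)|\le\delta$ for every strip $A$. The event $\{\|B\|_\infty\le2\}$ has probability $p\ge3/4$. On this event,
\[
A^{-4\eps}\subset A^{-2\eps}-\eps B\subset A\subset A^{2\eps}-\eps B\subset A^{4\eps},
\]
so Lemma \ref{lem:anti} gives $\pm\nu(A^{\pm2\eps}-\eps B)\ge\pm\nu(A)-8\eps/c^2$ for either choice of sign. Off this event, the left side is at least $-\rho$. Taking expectations,
\[
\delta\ge p\,|\nu(A)|-8\eps/c^2-(1-p)\rho .
\]
The supremum over $A$ gives $(2p-1)\rho\le\delta+8\eps/c^2$, and $2p-1\ge1/2$.
\end{proof}

\section{Main Proofs}
\label{app:proofs}

Set $\eps=n^{-1/8}$, so that $n^{-1/2}=\eps^4$. The process $\G_n$ has the law of $S_n(X_1)$, and $S_n(\G)$ has the law of $\G$. Hence Lemma \ref{lem:replace}, with \eqref{eq:momX} and \eqref{eq:momG}, gives
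\begin{equation}\label{eq:tv}
|\E f(\G_n+\eps B)-\E f(\G+\eps B)|\le2\eps\qquad\text{for every Borel }f\colon C[0,1]\to[0,1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:weak} (Weak Convergence)]
If $f\colon C[0,1]\to[0,1]$ is one-Lipschitz, then \eqref{eq:tv} gives $|\E f(\G_n)-\E f(\G)|\le2\eps+2\,\E\min(1,\eps\|B\|_\infty)$, which tends to zero. Such functions determine weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt} (Uniform CLT)]
By \eqref{eq:tv}, Lemma \ref{lem:remove} applies to $S=\G_n$ with $\delta=2\eps$. The resulting bound is $4\eps+16\eps/c^2\le20\eps/c^2$. For the second statement, take the strip with constant boundaries $-z$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:uniform} and \ref{th:adaptive} (Uniform and Adaptive Bands)]
Let $(w,\hat w,\hat q)$ stand for $(1,1,\tilde Z(\alpha))$ in the uniform case and for $(\sigma,\hat\sigma_n,\hat Q(\alpha))$ in the adaptive case. In both cases $c\le w\le1$ on $I$, the band covers $\mu$ on $I$ exactly when $\G_n\in[-\hat q\hat w,\hat q\hat w]$, and
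\begin{equation}\label{eq:quantile}
\Prob_\xi\bigl(\tilde\G_n\in[-\hat q\hat w,\hat q\hat w]\bigr)\ge1-\alpha .
\end{equation}
Put $\tau=\eps/c^2\ge\eps$. We may assume that $\alpha+46\tau<1$, since otherwise the coverage bounds are trivial.

\smallskip
\emph{The sample covariance.}
Given the data, $\tilde\G_n$ is a centered Gaussian element of $H$ with covariance
\[
\hat\Sigma=\frac1n\sum_{i=1}^nX_i\otimes X_i-\overline X\otimes\overline X,\qquad\text{where }\overline X=\overline\lambda_n-\mu .
\]
The Hilbert--Schmidt operators form a Hilbert space, in which the $X_i\otimes X_i-\Sigma$ are independent and centered. By \eqref{eq:momX},
\[
\E\|\hat\Sigma-\Sigma\|_{\HS}\le\Bigl(\frac{\E\|X_1\|_H^4}{n}\Bigr)^{1/2}+\frac{\E\|X_1\|_H^2}{n}\le3\eps^4 .
\]
By Markov's inequality, the event $\Omega=\{\|\hat\Sigma-\Sigma\|_{\HS}\le\eps^3\}$ has probability at least $1-3\tau$.

Fix a sample in $\Omega$, and apply Lemma \ref{lem:replace} to $X=\tilde\G_n$ and $Y=\G$. Both are Gaussian, so $S_m$ does not change their laws and we may let $m\to\infty$. Lemma \ref{lem:remove} then applies with $\delta=\eps$, and yields
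\begin{equation}\label{eq:boot}
|\Prob_\xi(\tilde\G_n\in A)-\Prob(\G\in A)|\le18\tau\qquad\text{for all strips }A.
\end{equation}
For the same sample, $|\hat\sigma_n^2(t)-\sigma^2(t)|=|\langle(\hat\Sigma-\Sigma)k_t,k_t\rangle_H|\le\eps^3$. Hence $|\hat w-w|\le\eps^3/c$ on $I$.

\smallskip
\emph{Coverage.}
The function $z\mapsto\Prob(\G\in[-zw,zw])$ vanishes at $0$, tends to $1$ at infinity, and is continuous by Lemma \ref{lem:anti}. So there is a nonrandom $q>0$ such that the strip $A=[-qw,qw]$ satisfies
\[
\Prob(\G\in A)=1-\alpha-21\tau .
\]
By \eqref{eq:momG}, $\tau\le\Prob(\G\notin A)\le\Prob(\|\G\|_\infty>qc)\le1/(qc)$, that is, $q\le c/\eps$. On $\Omega$ we therefore have $|q\hat w-qw|\le\eps^2\le\eps$ on $I$, and so
\[
A^{-\eps}\subset[-q\hat w,q\hat w]\subset A^{\eps}.
\]
The second inclusion, \eqref{eq:boot} and Lemma \ref{lem:anti} show that, on $\Omega$,
\[
\Prob_\xi\bigl(\tilde\G_n\in[-q\hat w,q\hat w]\bigr)\le\Prob(\G\in A)+18\tau+2\tau<1-\alpha .
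\]
Comparing with \eqref{eq:quantile}, we get $\hat q>q$. The first inclusion then gives $A^{-\eps}\subset[-\hat q\hat w,\hat q\hat w]$ on $\Omega$. By Theorem \ref{th:clt} and Lemma \ref{lem:anti},
\begin{align*}
\Prob\bigl(\G_n\in[-\hat q\hat w,\hat q\hat w]\bigr)
&\ge\Prob(\G_n\in A^{-\eps})-3\tau\\
&\ge\Prob(\G\in A)-20\tau-2\tau-3\tau=1-\alpha-46\tau .
\end{align*}

\smallskip
\emph{Width.}
For every sample, \eqref{eq:embed} gives
\[
\E_\xi\|\tilde\G_n\|_\infty^2\le\frac1n\sum_{i=1}^n\|\lambda_i-\overline\lambda_n\|_H^2\le\frac1n\sum_{i=1}^n\|\lambda_i\|_H^2\le1 .
\]
By Markov's inequality, $\tilde Z(\alpha)\le\alpha^{-1/2}$ for all $n$ and $\alpha$.
\end{proof}

\end{document}
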